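\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

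\begin{center}
{\Large\textsc{State-operator correspondence for interacting\\[3pt]
superfluids and higher-form gauge fields}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2em}

\begin{abstract}
\noindent
We prove a state-operator correspondence for interacting, non-conformal
effective field theories with a $\U(1)^{[p]}\times\U(1)^{[d-p-2]}$ symmetry and
a mixed anomaly, to all orders in renormalised perturbation theory. The class
includes the non-linear superfluid and non-linear $p$-form electrodynamics.
States are prepared on a cap with a long cylindrical neck, whose cross-section
need not be a sphere. In the flux sector created by a given defect, every energy
eigenstate is prepared by one local operator, with an error exponentially small
in the length of the neck. Each such operator is a finite combination of
renormalised monomials, and together they form a basis of all local operators.
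The identity prepares the interacting vacuum, and no squeezing operator is
needed. The proof combines unique continuation for the free field equations with
a renewal equation for renormalised amplitudes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a conformal field theory, local operators and energy eigenstates on a sphere
are two descriptions of one vector space. The identification rests on the Weyl
equivalence of the cylinder and the punctured plane. Much of what can be proved
about these theories depends on it, including the convergence of the operator
product expansion \cite{PRER}. Once a scale is present the equivalence is lost.
An operator at the centre of a ball still prepares a state on the boundary. That
state has no definite energy, however, and it is unclear whether such states
account for the whole spectrum.

Recent work has shown that anomalous higher-form symmetries \cite{GKSW} can stand
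in for conformal invariance. Hofman and Vitouladitis used a current algebra to
match line operators with states on $S^2\times S^1$ in four dimensions \cite{HV}.
Vitouladitis \cite{V} then considered non-conformal theories with a
$\U(1)^{[0]}\times\U(1)^{[d-2]}$ symmetry and a mixed anomaly, the pattern
characteristic of a superfluid \cite{DHM}. He matched local operators with states
on $S^{d-1}$ for the compact scalar and for free phonons. Arbalestrier, Paznokas
and Vitouladitis \cite{APV} extended the construction to defects of $p$-form
Maxwell theory and states on $S^p\times S^{d-p-1}$, for $d\neq 2p+1$.

Two limitations remain. The first is that the map has been constructed only for
quadratic actions. The interacting case is posed as an open problem in \cite{V}.
In \cite{APV} the conserved charges are extended to non-linear electrodynamics,
and a correspondence is suggested there but not constructed. The second is that
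the operators which prepare eigenstates, even the vacuum, contain a squeezing
operator with infinitely many derivatives. This is more than an inconvenience.
For the scalar on a flat ball in $d\geq3$, we will see that the squeezing
transformation cannot be implemented on Fock space.

This paper removes both limitations. We consider a compact scalar or a $p$-form
gauge field with arbitrary local interactions built from its field strength. We
replace the ball by a smooth cap that ends in a cylindrical neck of length $T$
and cross-section $\Sigma$. A defect in the cap selects a flux sector. For the
superfluid on a sphere the defect is just a vertex operator. Our main result is:
\begin{center}
\begin{minipage}{0.88\linewidth}
\emph{To all orders in perturbation theory, the energy eigenstates on $\Sigma$ in
a given flux sector are in one-to-one correspondence with a basis of local
operators at a single point. Each basis operator is a finite combination of
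renormalised monomials. It prepares its eigenstate up to an error exponentially
small in $T$.}
\end{minipage}
\end{center}
The precise statement is in section~\ref{ssec:int-corr}. It covers every
$d\geq3$ and $0\leq p\leq d-2$, including $d=2p+1$, and every slice that bounds a
cap.

Let us be clear about its scope. The theories in question are non-renormalisable
and are defined by their low-energy expansion, so our statements concern formal
power series. We make no claim about convergence. Also, the exact eigenstate is
reached only as $T\to\infty$. We therefore do not supply the compact filling that
prepares the vacuum, against which Belin, de Boer and Kruthoff have argued
\cite{BBK}. We show in an example that the limit cannot be dropped. At finite $T$
we prove that local operators prepare a dense set of states.

The mechanism is triangularity. In a suitable basis, each free local operator
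prepares one Fock state plus states of strictly higher energy. A long neck
suppresses the latter. Interactions spoil this by adding states of lower energy,
but there are finitely many of those, and they can be subtracted. The work lies
in showing that such a basis exists, and in constructing the interacting
eigenstates from renormalised amplitudes.

Several ingredients are borrowed. Preparing states on an infinitely stretched cap
is the device used by Cecotti and Vafa for supersymmetric ground states
\cite{CV}. Combining operators to cancel low-lying levels is familiar from
lattice spectroscopy \cite{LW}. The link between unique continuation and
completeness goes back to Lax \cite{Lax}. Renewal equations are standard in the
Ornstein--Zernike theory of correlations \cite{CIV}. We renormalise by the method
of Epstein and Glaser \cite{EG}, in its Euclidean form \cite{Keller,Dang}.

The paper is organised as follows. Section~\ref{sec:setup} fixes the theories,
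the geometry and the rules of perturbation theory. Section~\ref{sec:free} treats
free fields and section~\ref{sec:int} adds the interactions.
Section~\ref{sec:cigar} specialises to the round cigar and compares with
\cite{V}. We conclude in section~\ref{sec:disc}. Two appendices contain the
analytic details.

\paragraph{Notation.} We work in Euclidean signature, with time $\tau$. A form is
\emph{on-shell} if it is closed and coclosed. For a vector space $W$, we write
$W[[\ep]]$ for the formal power series in $\ep$ with coefficients in $W$. Limits
and estimates for such series hold coefficient by coefficient, with constants
that may depend on the order.

\section{Caps, necks and perturbation theory}\label{sec:setup}

\subsection{The theories}

Let $F=\dd A$ be the field strength of a $\U(1)$ $p$-form gauge field. For $p=0$
this means $F=\dd\phi$ with $\phi\sim\phi+2\pi$. The action is
\begin{equation}\label{eq:action}
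S=\frac g2\int F\wedge\star F+\sum_{k\geq1}\ep^k\int L_k~.
\end{equation}
Each $L_k$ is a polynomial in $F$ and finitely many of its covariant derivatives,
with smooth coefficients. The parameter $\ep$ counts orders in the effective
theory, and $g$ is kept finite. Since $A$ enters only through $F$, the action
retains the electric and magnetic symmetries and their mixed anomaly.

Spacetime is a connected, oriented Riemannian manifold $M$. It consists of a
compact \emph{cap} and a \emph{neck} $(-1,\infty)\times\Sigma$ with the product
metric, where $\Sigma$ is closed and connected. On the neck we require that the
$L_k$ be independent of $\tau$ and invariant under $\vartheta$, the reflection
$\tau\to-\tau$ combined with complex conjugation. The second condition says that
the Lorentzian action is real. On the cap, the metric and the couplings are
arbitrary.

The cap contains a possibly empty defect $\cD$, made of Wilson and 't~Hooft
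operators on cycles homologous to cycles of $\Sigma$. It creates a flux sector
$q$ on $\Sigma$. We expand around the classical field that it sources,
\begin{equation}
F=F_\cl+f~.
\end{equation}
If the cap admits several topological sectors with the given defect, we keep one
of them. Local operators will be inserted at a point $x_0$ of the cap, which may
lie on the defect.

The main example is $p=0$ and $\Sigma=S^{d-1}$, with a cap that is flat near its
tip $x_0$. The defect is $V_q=\e^{\ii q\phi(x_0)}$, and every sector arises for
some $q\in\mathbb Z$. The action \eqref{eq:action} then describes the interacting
Goldstone boson. It also describes the superfluid at finite density. To see this,
take the Lagrangian $P(\partial_\mu\xi\,\partial^\mu\xi)$ \cite{Son}, in mostly
plus signature, and put $\xi=\mu t+\phi$. Drop the term linear in $\phi$, a total
derivative, so that $q$ is measured from the background charge. For a stable
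fluid, the substitution $\tau=\ii c_st$ gives \eqref{eq:action} with
\begin{equation}
c_s^2=\frac{-P'}{2\mu^2P''-P'}~,\qquad g=-\frac{2P'}{c_s}~,
\end{equation}
where the derivatives are taken at $-\mu^2$. The vertices now depend on the fluid
velocity. Near the tip we use those of the homogeneous fluid in flat space, and
we interpolate smoothly to their values on the neck. Any interpolation will do.

For $p\geq1$, the action covers the weak-field expansion of any non-linear
electrodynamics. The geometry of \cite{APV} corresponds to
$\Sigma=S^p\times S^{d-p-1}$, capped by $S^p$ times a ball.

\subsection{The propagator}

Let $Y_\nu$ be a real orthonormal basis of coexact eigen-$p$-forms of the
Laplacian on $\Sigma$. For $p=0$ these are the non-constant eigenfunctions. Write
the eigenvalues as $\omega_\nu^2$, with $0<\omega_1\leq\omega_2\leq\cdots$, and set
\begin{equation}
f^\pm_\nu=(2g\omega_\nu)^{-1/2}\,\dd\big(\e^{\pm\omega_\nu\tau}Y_\nu\big)~.
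\end{equation}
Every on-shell $(p+1)$-form on the neck is a combination of the $f_\nu^\pm$ and a
$\tau$-independent form.

The propagator of $f$ is $\cG=\Pi/g$. Here $\Pi$ is the orthogonal projector in
$L^2(M)$ onto the closure of the forms $\dd\alpha$ with $\alpha$ compactly
supported. Off the diagonal its kernel is smooth and on-shell in each argument.
Let $\cG_\cyl$ be the same object on $\mathbb R\times\Sigma$. For $x$ on the neck
and later than $y$, appendix~\ref{app:gauss} gives
\begin{equation}\label{eq:Gmodes}
\cG_\cyl(x,y)=\sum_\nu f^-_\nu(x)f^+_\nu(y)~,\qquad
\cG(x,y)=\sum_\nu f^-_\nu(x)\,u_\nu(y)~.
\end{equation}
The $u_\nu$ are smooth and on-shell on all of $M$. For $p=0$ they are the
differentials of the regular dressing functions of \cite{V}, adapted to the cap.
On the neck,
\begin{equation}\label{eq:neck}
\cG-\cG_\cyl=\sum_{\mu,\nu}\rho_{\mu\nu}\,f^-_\mu\otimes f^-_\nu~,\qquad
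u_\nu=f^+_\nu+\sum_\mu\rho_{\nu\mu}f^-_\mu~,\qquad
F_\cl=F_q+\sum_\nu v_\nu f_\nu^-~.
\end{equation}
The matrix $\rho$ is real and symmetric, and $\cG-\cG_\cyl$ is smooth. The form
$F_q$ is the constant, $\vartheta$-invariant flux of the sector $q$. After moving
the origin of $\tau$ down the neck if necessary, we have $\sum|v_\nu|^2<\infty$
and $\sum\rho_{\mu\nu}^2<1$.

\subsection{Renormalised products}\label{ssec:ren}

We describe insertions by polynomial functionals $\Phi[f]$ whose kernels are
compactly supported distributions. Such a functional stands for the corresponding
expression normal ordered with $\cG$. Insertions with disjoint supports multiply
by Wick's theorem,
\begin{equation}
\Phi\circ\Phi'=\Phi\,\exp\Big\langle\frac{\overleftarrow\delta}{\delta f},\,
\cG\,\frac{\overrightarrow\delta}{\delta f}\Big\rangle\,\Phi'~.
\end{equation}
On the cylinder we use functionals of the total field $F$, normal ordered with
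$\cG_\cyl$. If such a functional is supported in the neck, it describes the same
insertion on $M$ as
\begin{equation}\label{eq:transport}
\Phi^M[f]=\Big(\exp\frac12\Big\langle\frac{\delta}{\delta F},
(\cG-\cG_\cyl)\frac{\delta}{\delta F}\Big\rangle\,\Phi\Big)[F_\cl+f]~.
\end{equation}

A \emph{vertex} is $V=\int\chi L$, where $\chi$ is a test function and $L$ is one
of the $L_k$ or another polynomial density that we wish to measure. All densities
are $\tau$-independent on the neck. A renormalisation scheme assigns a functional
$\cR(V_1\cdots V_n)$ to each product of vertices. It is multilinear and
symmetric, with $\cR(1)=1$. We use only the following properties.
\begin{enumerate}
\item[(R1)] \emph{Locality.} $\cR(V_1\cdots V_n)$ is a finite sum of terms
\[
\int\chi_1(x_1)\cdots\chi_n(x_n)\;t(x_1,\dots,x_n)\;m[f](x_1,\dots,x_n)~,
\]
where $t$ is a distribution and $m$ is a monomial in $f$ and its derivatives at
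the $x_i$. Neither depends on the $\chi_i$. Away from $\cD$, the defect enters
only through $F=F_\cl+f$.
\item[(R2)] \emph{Factorisation.} If the vertices split into two groups $V_I$ and
$V_{I^c}$ with disjoint supports, then $\cR(V_IV_{I^c})=\cR(V_I)\circ\cR(V_{I^c})$.
\item[(R3)] \emph{Covariance.} If all supports lie in the neck, then
$\cR(\cdots)=\cR_\cyl(\cdots)^M$. Here $\cR_\cyl$ is a scheme on the cylinder that
obeys (R1) and (R2) and commutes with $\vartheta$ and with time translations.
\end{enumerate}
Appendix~\ref{app:ren} shows that such schemes exist. Our results hold in each of
them.

\section{Free fields}\label{sec:free}

We begin at $\ep=0$. The statements of this section are exact.

\subsection{The states}

The sector $q$ is a Fock space $\cF$ built on a ground state $\ket q$, with
\begin{equation}
H_0=\Delta_q+\sum_\nu\omega_\nu a_\nu^\dagger a_\nu~,\qquad
[a_\mu,a_\nu^\dagger]=\delta_{\mu\nu}~.
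\end{equation}
For the scalar on a sphere, $\Delta_q=q^2/(2g\,\mathrm{vol}\,\Sigma)$. We call the
distinct eigenvalues $E$ of $H_0$ \emph{levels}. They are discrete, and each
eigenspace $\cF_E=P_E\cF$ is finite-dimensional. Occupation-number states are
written $\ket n$, with energy $E_n$.

A functional $\Phi$ on the cylinder, supported in $s<\tau<t$, defines the
evolution operator with that insertion,
\begin{equation}\label{eq:Op}
\Op_{t,s}(\Phi)=\e^{-tH_0}\;{:}\Phi\Big[F_q+\sum_\nu(a_\nu f_\nu^-
+a_\nu^\dagger f_\nu^+)\Big]{:}\;\e^{sH_0}~.
\end{equation}
A functional on $M$, supported before the slice $\tau=t>0$, prepares the vector
\begin{equation}\label{eq:Psi}
\Psi_t(\Phi)=\e^{-tH_0}\,\Phi\Big[\sum_\nu a_\nu^\dagger u_\nu\Big]\,\Omega~,
\qquad
\Omega=\exp\Big(v\cdot a^\dagger+\tfrac12\,a^\dagger\!\cdot\rho\,a^\dagger\Big)\ket q~.
\end{equation}
Thus $\Omega$ is the squeezed and displaced state of the bare defect, normalised
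by $\langle q|\Omega\rangle=1$. Appendix~\ref{app:gauss} shows that \eqref{eq:Op}
is bounded, that \eqref{eq:Psi} is normalisable, and that they glue as path
integrals should:
\begin{equation}\label{eq:glue}
\Op_{t',t}(\Phi')\Op_{t,s}(\Phi)=\Op_{t',s}(\Phi'\circ\Phi)~,\qquad
\Op_{t',t}(\Phi')\,\Psi_t(\Phi)=\Psi_{t'}(\Phi'^M\circ\Phi)~.
\end{equation}
The first product is taken with $\cG_\cyl$ and the second with $\cG$.

\subsection{The operators}

Consider finite linear combinations $\lambda$ of the components of $f$ and their
derivatives at $x_0$. Identify two of them if they agree on every form that is
on-shell near $x_0$, and call the quotient $\cJ$. The local operators modulo the
field equations are the polynomials $\Sym\cJ$. For the scalar with $x_0$ on the
vertex operator, these are the familiar products
$\partial^{k_1}\phi\cdots\partial^{k_r}\phi\,V_q$ with $k_i\geq 1$. Changing the
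normal ordering only mixes each monomial with finitely many others.

We need a basis of $\cJ$ adapted to the frequencies on the neck. The tool is the
strong unique continuation theorem \cite{AKS}: an on-shell form on a connected
manifold that vanishes to infinite order at a point vanishes identically. It has
two consequences.

First, \emph{the map $\lambda\mapsto(\lambda(u_1),\dots,\lambda(u_r))$ from $\cJ$
to $\C^r$ is onto for every $r$.} Otherwise some non-trivial combination of
$u_1,\dots,u_r$ would be annihilated by every $\lambda$. It would vanish to
infinite order at $x_0$, and hence everywhere. But the $u_\nu$ are linearly
independent by \eqref{eq:neck}.

Second, \emph{if $\lambda(u_\nu)=0$ for all $\nu$, then $\lambda=0$ in $\cJ$.}
View $\lambda$ as a distribution supported at $x_0$. By \eqref{eq:Gmodes},
$\Pi\lambda$ vanishes on the neck. It is on-shell on the connected set
$M\setminus\{x_0\}$, so it is supported at $x_0$. Thus
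$\lambda=\Pi\lambda+(\lambda-\Pi\lambda)$ is the sum of a closed and a coclosed
distribution, both supported at $x_0$. By the Poincar\'e lemma, a form that is
on-shell near $x_0$ can be written there both as $\dd^\dagger\beta$ and as
$\dd\alpha$. The first summand annihilates $\dd^\dagger\beta$ and the second
annihilates $\dd\alpha$. Hence $\lambda$ annihilates the form.

Now define the \emph{leading index} of $\lambda\neq0$ to be the first $\nu$ with
$\lambda(u_\nu)\neq0$. It exists by the second fact. Take a countable basis of
$\cJ$ and go through it in order. Whenever an element shares its leading index
with an earlier one, subtract a multiple of the earlier one to raise that index.
For each element this stops after finitely many steps. The result is a basis with
distinct leading indices. The leading index of a combination of these elements is
the least one that occurs in it. By the first fact every $\nu$ is the leading
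index of some $\lambda$, so every $\nu$ occurs in the basis. Finally, invert a
finite triangular matrix in each block of equal frequency. We obtain a basis
$\{\lambda_\nu\}$ of $\cJ$ with
\begin{equation}\label{eq:dual}
\lambda_\nu(u_\mu)=\delta_{\mu\nu}\qquad\text{whenever }\omega_\mu\leq\omega_\nu~.
\end{equation}
The monomials
\begin{equation}\label{eq:monomials}
\cO_n=\prod_\nu\frac{\lambda_\nu(f)^{n_\nu}}{\sqrt{n_\nu!}}
\end{equation}
are then a basis of $\Sym\cJ$, labelled by occupation numbers.

\subsection{The correspondence}\label{ssec:free-corr}

By \eqref{eq:dual}, substituting $f=\sum_\mu a^\dagger_\mu u_\mu$ turns
$\lambda_\nu(f)$ into $a_\nu^\dagger$ plus creation operators of higher frequency.
Every term in the exponent of $\Omega$ also raises the energy. Therefore
\begin{equation}\label{eq:triangular}
\Psi_T(\cO_n)=\e^{-TH_0}\big(\ket n+\text{states of energy greater than }E_n\big)~,
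\end{equation}
and $\e^{TE_n}\Psi_T(\cO_n)\to\ket n$ in norm, exponentially fast. This is the
free correspondence. The squeezing is still present in $\Omega$, but it affects
only the terms that the neck removes.

We will also need a statement at finite length: \emph{for each $t>0$, the map
$\Psi_t:\Sym\cJ\to\cF$ is injective with dense image.} Injectivity is clear from
\eqref{eq:triangular}. For density, note first that the sequences
$(\e^{-t\omega_\nu}\lambda(u_\nu))_\nu$, with $\lambda\in\cJ$, are dense in
$\ell^2$. Indeed, let $(y_\nu)$ be orthogonal to all of them. By the bound
\eqref{eq:ubound}, $\sum\bar y_\nu\e^{-t\omega_\nu}u_\nu$ converges to an on-shell
form before the slice $\tau=t$. This form vanishes to infinite order at $x_0$, so
it is zero, and its $f_\nu^+$ components give $y=0$.

Next, $\Omega_t=\e^{-tH_0}\Omega$ is a Gaussian vector whose squeezing matrix is
Hilbert--Schmidt with norm less than one. It is therefore the vacuum of a
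unitarily equivalent set of oscillators, and it lies in the domain of every power
of the number operator \cite{Berezin}. So polynomials in $a$ and $a^\dagger$
generate a dense set from it. Each $a$ can be eliminated, because $a\,\Omega_t$ is
an affine function of $a^\dagger$ applied to $\Omega_t$. The remaining vectors
$a^\dagger(y_1)\cdots a^\dagger(y_r)\Omega_t$ depend continuously on
$y_i\in\ell^2$. Approximating the $y_i$ by the sequences above proves the claim.

\section{Interactions}\label{sec:int}

\subsection{The states}\label{ssec:int-states}

The $L_k$ may contain many time derivatives, and cutting them off at a sharp slice
produces divergences. So we do not start from a canonical Hamiltonian. Following
the logic of Osterwalder and Schrader \cite{OS}, we read off the states and their
energies from the time dependence of Euclidean amplitudes.

Write $V(\chi)=\sum_k\ep^k\int\chi L_k$. A \emph{preparation} $\sA$ on the cylinder
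consists of three pieces of data:
\begin{itemize}
\item a vector $\psi\in\cF$ placed at a time $s<0$;
\item a smooth switching function $\chi_-(\tau)$, supported in $\tau>s$ and equal
to $1$ for $\tau\geq0$;
\item a product $W$ of vertices supported in $s<\tau<0$.
\end{itemize}
A \emph{probe} $\sB$ is the image of a preparation under $\vartheta$. Call its
data $\psi',s',\chi_+,W'$. Let a subscript $T$ denote translation to the future by
$T$. The amplitude at separation $T$ is
\begin{equation}\label{eq:Zcyl}
\cZ_T(\sB,\sA)=\bra{\psi'}\Op_{s'+T,s}\Big(\cR_\cyl\big(W'_T\,W\,
\e^{-V(\chi_-\chi_{+,T})}\big)\Big)\ket\psi~.
\end{equation}
The interaction is fully on between the preparation and the probe. A local
operator $\cO$ on the cap is another kind of preparation, with amplitude
\begin{equation}\label{eq:Zcap}
\cZ_T(\sB,\cO)=\bra{\psi'}\Psi_{s'+T}\Big(\cR\big(\cO\,W'_T\,
\e^{-V(\chi_{+,T})}\big)\Big)~.
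\end{equation}
Here $\chi_{+,T}=1$ on the cap. Products containing $\cO$ are discussed in
section~\ref{ssec:int-ops}. For now we need only that they obey (R1) and (R2).

We will prove the following spectral representation. \emph{For each level $E$
there is a Hermitian operator $H_E=E+O(\ep)$ on $\cH_E=\cF_E[[\ep]]$, determined
by the theory on the cylinder. Every preparation $\sA$, of either kind, defines
vectors $c_E(\sA)\in\cH_E$, and every probe defines covectors $b_E(\sB)$, such that}
\begin{equation}\label{eq:spectral}
\cZ_T(\sB,\sA)=\sum_{E<E_*}b_E(\sB)\,\e^{-TH_E}\,c_E(\sA)+O(\e^{-E_*T})
\end{equation}
\emph{for every real $E_*$ that is not a level. At $\ep=0$, $\e^{-TE}c_E(\sA)$ is
the component in $\cF_E$ of the free state at time $T$.}

Informally, a term of given order in $\ep$ has a bounded number of vertices. A
long neck therefore always contains stretches of free evolution, and we can cut
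the amplitude there. We make this precise in four steps.

\subsubsection*{Cutting the neck}

Choose a smooth function $h$ supported in $(-\frac23,\frac23)$ with
$\sum_{j\in\mathbb Z}h(\tau-j)=1$. For an integer $T=N\geq2$, split the switching
function into three parts. The past part is supported before $\tau=\frac23$ and
the future part after $\tau=N-\frac23$. The remainder is
$\sum_{j=1}^{N-1}h(\tau-j)$, and inside $\cR$ it contributes
\begin{equation}
\prod_{j=1}^{N-1}(1+w_j)~,\qquad w_j=\e^{-V(h(\,\cdot\,-j))}-1=O(\ep)~.
\end{equation}
Expand the product, and call site $j$ occupied if $w_j$ is present. If site $j$ is
empty, no vertex lies in the slab $|\tau-j|<\frac13$. By (R2), (R3) and
\eqref{eq:glue}, the amplitude then factorises at $\tau=j$.

A run of $r\geq0$ occupied sites between two empty ones gives the bounded operator
\begin{equation}
K_r=\Op_{r+1,0}\big(\cR_\cyl(w_1\cdots w_r)\big)=O(\ep^r)~,\qquad K_0=\e^{-H_0}~.
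\end{equation}
Suppose the first empty site is $r+1$. Then everything before it prepares a vector
$\alpha_r=O(\ep^r)$ on that slice, which depends only on $\sA$. Likewise, if the
last empty site is $N-r-1$, everything after it gives a covector
$\beta_r=O(\ep^r)$, which depends only on $\sB$. Define
\begin{equation}
K(z)=\sum_{r\geq0}z^{r+1}K_r~,\qquad \alpha(z)=\sum_{r\geq0}z^{r+1}\alpha_r~,\qquad
\beta(z)=\sum_{r\geq0}z^{r+1}\beta_r~.
\end{equation}
At each order in $\ep$ these are polynomials in $z$. Summing over the positions of
the empty sites gives a geometric series, the solution of a renewal equation:
\begin{equation}\label{eq:renewal}
\cZ_N=\oint\frac{\dd z}{2\pi\ii\,z^{N+1}}\;\beta(z)\,\frac1{1-K(z)}\,\alpha(z)
+O(\ep^{N-1})~.
\end{equation}
The contour is a small circle around the origin. The last term comes from the
configuration with no empty site. At fixed order it is absent for large $N$.

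\subsubsection*{The poles}

At each order, $(1-K(z))^{-1}$ is a finite sum of products of operator-valued
polynomials and factors $(1-z\e^{-H_0})^{-1}$. It is meromorphic, with poles only
at the points $z=\e^E$. Enlarging the contour to $|z|=\e^{E_*}$ expresses $\cZ_N$
as minus the sum of the residues with $E<E_*$, up to $O(\e^{-E_*N})$.

Fix a level and put $z_0=\e^E$, $P=P_E$, $Q=1-P$ and $D(z)=1-K(z)$. Near $z_0$, the
block $QDQ$ has a holomorphic inverse on $Q\cF$ at $\ep=0$. It therefore has one
as a formal series; call it $G(z)$. The Schur complement formula reads
\begin{equation}
D^{-1}=G+(P-GDP)\;\Xi^{-1}\;(P-PDG)~,\qquad \Xi=PDP-PDGDP~.
\end{equation}
Here $\Xi(z)=1-z\e^{-E}+O(\ep)$ is a finite matrix. It can be factorised as
\begin{equation}\label{eq:factor}
\Xi(z)=\Gamma(z)\,(1-z\Theta)~,
\end{equation}
with $\Gamma=1+O(\ep)$ holomorphic and $\Theta=\e^{-E}+O(\ep)$ independent of $z$.
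Indeed, at order $\ep^k$ the equation says that $\Gamma_k(z)(1-z\e^{-E})-z\Theta_k$
equals a known holomorphic function. Evaluation at $z_0$ fixes $\Theta_k$, and
division then fixes $\Gamma_k$.

Now expand the two holomorphic factors,
\begin{equation}
\beta\,(P-GDP)=\sum_i(z-z_0)^i\,b_i~,\qquad
\Gamma^{-1}(P-PDG)\,\alpha=\sum_j(z-z_0)^j\,c_j~.
\end{equation}
For a scalar function $\varphi$ holomorphic near $z_0$ we have
\[
-\Res_{z=z_0}\;z^{-N-1}\varphi(z)\,(1-z\Theta)^{-1}=\Theta^N\varphi(\Theta^{-1})~.
\]
So the level contributes $b_E(\sB)\,\Theta^N c_E(\sA)$, where
\begin{equation}
b_E(\sB)=\sum_i b_i\,(\Theta^{-1}-z_0)^i~,\qquad
c_E(\sA)=\sum_j(\Theta^{-1}-z_0)^j\,c_j~.
\end{equation}
These sums are finite at each order, since $\Theta^{-1}-z_0=O(\ep)$. At $\ep=0$ we
get $c_E=\e^EP_E\alpha_0$, as claimed.

At each order, the contribution of level $E$ is $\e^{-EN}$ times a polynomial in
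$N$. An asymptotic expansion of this form is unique. Hence any identity between
amplitudes holds level by level, and continues to $N=0$.

\subsubsection*{Continuous time}

Let $\ket i$ be an orthonormal basis of $\cF_E$. Let $\sA_i$ be the cylinder
preparations with $\psi=\e^{-sE}\ket i$, a common $s$ and $\chi_-$, and $W=1$. Put
$\sB_i=\vartheta\sA_i$. The square matrix $c$ with columns $c_E(\sA_i)$ and the
square matrix $b$ with rows $b_E(\sB_i)$ both equal $1+O(\ep)$. They are
invertible.

For $t\geq0$, let $\sB^t$ be the probe moved to the future by $t$, and $\sA_i^t$
the preparation moved to the past by $t$. Translation invariance gives
$\cZ_N(\sB^t,\sA_i)=\cZ_N(\sB,\sA_i^t)$. If $c(t)$ is the matrix with columns
$c_E(\sA_i^t)$, it follows that every probe satisfies
\begin{equation}\label{eq:shift}
b_E(\sB^t)=b_E(\sB)\,\Theta(t)~,\qquad \Theta(t)=c(t)\,c^{-1}~.
\end{equation}
Applying this twice to the $\sB_i$ gives $\Theta(t+t')=\Theta(t)\Theta(t')$. Also
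$\Theta(0)=1$ and $\Theta(1)=\Theta$, and $\Theta(t)$ is continuous in $t$ by
appendix~\ref{app:gauss}. Modulo any power of $\ep$ this is a continuous semigroup
in a finite-dimensional algebra. Hence $\Theta(t)=\e^{-tH_E}$, with $H_E=E+O(\ep)$.

For both kinds of preparation, $\cZ_{N+t}(\sB,\sA)=\cZ_N(\sB^t,\sA)$. The
remainder is uniform for $0\leq t\leq1$, by continuity. This proves
\eqref{eq:spectral} for real $T$.

\subsubsection*{Hermiticity}

Invariance under $\vartheta$ makes the matrix $\cZ_T(\sB_i,\sA_j)$ Hermitian. So
its level-$E$ part, $S(T)=b\,\e^{-TH_E}c$, is Hermitian too. We are free to change
basis in $\cH_E$ by the matrix $S(0)^{1/2}c^{-1}=1+O(\ep)$. After this change
$b=c=S(0)^{1/2}$, and
\begin{equation}
H_E=-S(0)^{-1/2}\,S'(0)\,S(0)^{-1/2}
\end{equation}
is Hermitian. This completes the proof of the spectral representation.

Because $b$ and $c$ are invertible, $\cH_E$ is the space of preparations modulo
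those whose level-$E$ term no probe can detect. Its inner product comes from
reflection, and $H_E$ generates time translations on it. None of this depends on
the auxiliary function $h$. As a check, the first order of \eqref{eq:factor} gives
$\Theta=\e^{-E}+\e^EP_EK_1P_E+O(\ep^2)$. Since $\int h=1$, this is the
Rayleigh--Schr\"odinger formula
\begin{equation}
H_E=E+\ep\,P_E\int_\Sigma{:}\cR_\cyl(L_1){:}\;P_E+O(\ep^2)~.
\end{equation}

Finally, a Hermitian matrix of formal power series has an orthonormal eigenbasis
over $\C[[\ep]]$. If the matrix is scalar there is nothing to prove. Otherwise,
subtract its scalar part and divide by the lowest remaining power of $\ep$. The
leading coefficient now has at least two eigenspaces. The matrix can be unitarily
block-diagonalised along them order by order, and one inducts on the size. We
denote the eigenvectors by $\ket\alpha\in\cH_E$ and their energies by
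$E_\alpha=E+O(\ep)$. These are the interacting energy eigenstates.

\subsection{The operators}\label{ssec:int-ops}

To claim a one-to-one correspondence we must know that no local operator has been
missed. We therefore adopt a broad definition. A \emph{local operator} $\cO$ at
$x_0$ is any rule for products $\cR(\cO\,V_1\cdots V_n)$, multilinear and
symmetric in the vertices, that obeys (R1) and (R2). In (R1) the monomials may now
contain $f$ and its derivatives at $x_0$. In (R2) the point $x_0$ counts as the
support of $\cO$. Formal series of such rules are also allowed.

Write $\Phi\approx\Phi'$ if two such products agree on all $f$ that are on-shell
near $x_0$ and near the supports of the vertices. We identify $\cO$ with $\cO'$ if
\begin{equation}
\cR\big(\cO\,W\e^{-V(\chi)}\big)\approx\cR\big(\cO'\,W\e^{-V(\chi)}\big)
\end{equation}
whenever $\chi=1$ near $x_0$ and the vertices in $W$ are supported away from
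$x_0$. Identified operators have the same amplitudes, since \eqref{eq:Psi}
involves only on-shell fields. Call the resulting space $\Loc$.

By appendix~\ref{app:ren}, each monomial \eqref{eq:monomials} can be renormalised.
That is, there is a local operator $[\cO_n]$ with $\cR([\cO_n])=\cO_n$. Fix one for
each $n$ and extend $[\,\cdot\,]$ linearly. We now show that
\begin{equation}\label{eq:Loc}
[\,\cdot\,]:(\Sym\cJ)[[\ep]]\longrightarrow\Loc\quad\text{is an isomorphism.}
\end{equation}
It is injective, as one sees from the lowest non-vanishing order in $\ep$.
Surjectivity follows by the argument used to compare renormalisation schemes
\cite{PS}.

Let $\cO$ be any local operator. We construct elements $Z(V_I)\in\Sym\cJ$,
multilinear and symmetric in the vertices $V_I$, such that
\begin{equation}\label{eq:Zexp}
\cR(\cO\,V_1\cdots V_n)\approx\sum_{I\subset\{1,\dots,n\}}
\cR\big([Z(V_I)]\,V_{I^c}\big)~.
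\end{equation}
Each $Z(V_I)$ will depend on only finitely many derivatives of the test functions
at $x_0$. For $n=0$, take the class of $\cR(\cO)$ in $\Sym\cJ$. Suppose
\eqref{eq:Zexp} holds for fewer than $n$ vertices. Let $\Phi$ be the left side
minus all terms on the right except $I=\{1,\dots,n\}$. Regard $\Phi$ as a
distribution in the positions of the vertices.

Consider a configuration in which only a proper subset $I_0$ of the points sits at
$x_0$. In a neighbourhood of it, $Z(V_I)=0$ unless $I\subset I_0$. By (R2), $\Phi$
is then the Wick product of $\cR(V_{I_0^c})$ with the difference of the two sides
of \eqref{eq:Zexp} for $I_0$. That difference vanishes on-shell by induction. The
Wick product differentiates it only along derivatives of $\cG(\cdot,y)$ with $y$
away from $x_0$, and these directions are on-shell near $x_0$. So $\Phi\approx0$
near this configuration.

On-shell, therefore, $\Phi$ is supported at $(x_0,\dots,x_0)$. We may multiply the
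test functions by a bump function of arbitrarily small radius $r$ without changing
it. By (R1), $\Phi$ is built from distributions of finite order. Now alter the
on-shell field $f$, or a test function, by something that vanishes to sufficiently
high order at $x_0$. The change in $\Phi$ is bounded by a positive power of $r$,
and so it is zero. Thus $\Phi$ is a polynomial in finitely many derivatives of $f$
at $x_0$, and we define $Z(V_1\cdots V_n)$ to be its class. This closes the
induction.

Summing \eqref{eq:Zexp} over interaction vertices identifies $\cO$ with
$[Z(\e^{-V(\chi)})]$. The latter does not depend on $\chi$, as long as $\chi=1$
near $x_0$. This proves \eqref{eq:Loc}.

\subsection{The correspondence}\label{ssec:int-corr}

Let $\Loc_{\leq E}$ be the span over $\C[[\ep]]$ of the finitely many $[\cO_n]$
with $E_n\leq E$. We can now state the result in full.

\medskip
\noindent\textbf{Theorem.} \emph{Consider any theory, cap and defect as in
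section~\ref{sec:setup}, in any scheme obeying \textup{(R1)--(R3)}. For each
energy eigenstate $\ket\alpha\in\cH_E$ there is a unique operator
$\cO_\alpha\in\Loc_{\leq E}$ such that, for every probe $\sB$,}
\begin{equation}\label{eq:main}
\e^{TE_\alpha}\,\cZ_T(\sB,\cO_\alpha)=b_E(\sB)\ket\alpha+O(\e^{-\gamma T})~.
\end{equation}
\emph{Here $\gamma$ is any positive number smaller than the distance from $E$ to
the next level. As $\ket\alpha$ runs through an eigenbasis, the $\cO_\alpha$ form
a basis of $\Loc$: every local operator is a unique combination of them, with
finitely many terms at each order in $\ep$.}
\medskip

To prove it, collect the vectors of \eqref{eq:spectral} into a map
\begin{equation}
c_{\leq E}:\Loc_{\leq E}\longrightarrow\bigoplus_{E'\leq E}\cH_{E'}~,\qquad
\cO\longmapsto\big(c_{E'}(\cO)\big)_{E'\leq E}~.
\end{equation}
Both sides have a basis labelled by the $n$ with $E_n\leq E$, so this is a square
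matrix. At $\ep=0$ it is triangular with unit diagonal, by \eqref{eq:triangular}.
It is therefore invertible over $\C[[\ep]]$. Define
\begin{equation}\label{eq:Oalpha}
\cO_\alpha=c_{\leq E}^{-1}\big(0,\dots,0,\ket\alpha\big)~.
\end{equation}
In \eqref{eq:spectral} the levels below $E$ now drop out, and level $E$ gives
$\e^{-TE_\alpha}b_E(\sB)\ket\alpha$. At each order, the higher levels are smaller
by an exponential times a polynomial in $T$. This is \eqref{eq:main}.

Conversely, suppose that $\cO\in\Loc_{\leq E}$ satisfies \eqref{eq:main}. Use the
probes $\sB_i$ of each level. The absence of exponential growth gives
$c_{E'}(\cO)=0$ for $E'<E$. At each order, $\e^{T(E_\alpha-H_E)}c_E(\cO)$ is a
polynomial in $T$ that converges to $\ket\alpha$, so it is constant. Hence
$c_E(\cO)=\ket\alpha$ and $\cO=\cO_\alpha$.

Finally, take all the $\cO_\alpha$ of levels up to $E$. Their images under
$c_{\leq E}$ are triangular with unit diagonal in the eigenbasis, so they form a
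basis of $\Loc_{\leq E}$. By \eqref{eq:Loc}, each order of a local operator lies
in some $\Loc_{\leq E}$. This finishes the proof.

Note that \eqref{eq:Oalpha} involves the same finite set of renormalised monomials
at every order. The interaction changes only their coefficients, which also depend
on the cap. At the lowest level the set has a single element. So the bare defect
prepares the interacting ground state of its sector, and without a defect the
identity prepares the vacuum.

There is also a statement for a compact cap. Fix $t>0$ and a switching function
$\chi$ that equals $1$ near $x_0$ and is supported before the slice $\tau=t$.
\emph{The map}
\begin{equation}
\Loc\longrightarrow\cF[[\ep]]~,\qquad
\cO\longmapsto\Psi_t\big(\cR(\cO\,\e^{-V(\chi)})\big)
\end{equation}
\emph{is injective, and its image approximates any element of $\cF[[\ep]]$
arbitrarily well in norm, through any prescribed order.} Indeed, its order-zero
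part is injective with dense image by section~\ref{ssec:free-corr}. Injectivity
follows from the lowest non-vanishing order. For density, write
$\cO=\sum_k\ep^k[\cO^{(k)}]$. Choose the $\cO^{(k)}$ successively, each to
approximate what remains at order $k$ after the earlier choices.

\section{The round cigar}\label{sec:cigar}

We return to the scalar, on the cigar
\begin{equation}
\dd s^2=\dd\tau^2+a(\tau)^2\,\dd\Omega_{d-1}^2~.
\end{equation}
The metric is flat near the tip $x_0$, and $a=R$ on the neck. The frequencies are
$\omega_\ell=\kappa_\ell/R$ with $\kappa_\ell=\sqrt{\ell(\ell+d-2)}$. Rotational
symmetry gives $v=0$ and makes $\rho$ diagonal. Up to normalisation,
$\lambda_{\ell\vec m}$ is the component $\partial_{\ell\vec m}\phi(x_0)$ of the
traceless part of the $\ell$-th derivative.

\subsection{Why the neck is needed}

Write the regular harmonic functions as $U_\ell(\tau)Y_{\ell\vec m}$, with
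$U_\ell$ positive and increasing. Put $y_\ell=aU_\ell'/U_\ell$. Then $y_\ell=\ell$
near the tip, and
\begin{equation}\label{eq:riccati}
a\,y_\ell'=\kappa_\ell^2-y_\ell^2-(d-2)\,a'y_\ell~,\qquad
\rho_\ell=\frac{\kappa_\ell-y_\ell}{\kappa_\ell+y_\ell}\bigg|_{\tau=0}~.
\end{equation}

The flat ball of \cite{V}, with no neck, has $y_\ell=\ell$ at its boundary. This
gives
\begin{equation}
\rho_\ell=\tanh\Big(\frac14\log\frac{\ell+d-2}{\ell}\Big)\sim\frac{d-2}{4\ell}~,
\end{equation}
which reproduces the squeeze parameter found there. The degeneracy $D_\ell$ grows
like $\ell^{d-2}$. Hence $\sum_\ell D_\ell\,\rho_\ell^2$ behaves like
$\sum_\ell\ell^{d-4}$, which diverges for every $d\geq3$. The squared norm
$\prod_\ell(1-\rho_\ell^2)^{-D_\ell/2}$ of the squeezed vacuum is infinite. By
Shale's criterion \cite{Shale}, no unitary operator on $\cF$ implements the
squeezing of all modes. The relations of \cite{V} for individual modes are not
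affected. A neck of any positive length $t$ restores normalisability, since it
multiplies $\rho_\ell$ by $\e^{-2t\omega_\ell}$.

A finite neck does not remove the squeezing, however. If $a'\geq0$, then
\eqref{eq:riccati} implies
\begin{equation}
a\,(\kappa_\ell-y_\ell)'\geq-(\kappa_\ell+y_\ell)(\kappa_\ell-y_\ell)~.
\end{equation}
Since $\kappa_\ell-y_\ell$ starts out positive, it stays positive, and
$\rho_\ell>0$ for all $\ell\geq1$. A free local operator acts on finitely many
modes, and the others remain squeezed. So on such a cigar no local operator
prepares an exact eigenstate at finite $T$, even at $\ep=0$. The limit in
\eqref{eq:main} cannot be dropped.

\subsection{The first entries of the dictionary}

Suppose that the couplings and the scheme are $\mathrm{SO}(d)$-invariant, as they
can be for the relativistic Goldstone boson. An operator in a given representation
then has $c_E=0$ at every level that does not contain this representation.

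A state of several phonons can contain the traceless symmetric representation of
rank $\ell$ only if their angular momenta satisfy $\sum_i\ell_i\geq\ell$. The
frequency $\omega_\ell$ increases with $\ell$, while $\omega_\ell/\ell$ strictly
decreases. So every such state has free energy above $\Delta_q+\omega_\ell$. The
one-phonon multiplet is thus the unique lowest multiplet of its type, and nothing
needs to be subtracted. Up to normalisation, and to all orders in $\ep$,
\begin{align}
V_q&\ \longleftrightarrow\ \text{the ground state of charge }q~,\\
[\partial_{\ell\vec m}\phi\;V_q]&\ \longleftrightarrow\
\text{the one-phonon eigenstate }(\ell,\vec m)\text{ of charge }q~.
\end{align}

The first subtraction occurs for the singlet made of two $\ell=1$ phonons. The only
singlet below it is the ground state. It is therefore prepared by
\begin{equation}
[(\partial\phi)^2V_q]-k_q(\ep)\,V_q~,\qquad
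k_q(\ep)=\lim_{T\to\infty}\frac{\cZ_T\big(\sB,[(\partial\phi)^2V_q]\big)}{\cZ_T(\sB,V_q)}~,
\end{equation}
where $\sB$ is any probe that overlaps with $\ket q$ at $\ep=0$. The coefficient
is the interacting expectation value of $(\partial\phi)^2$ at the tip of the
infinite cigar.

\section{Conclusions and future directions}\label{sec:disc}

We have shown that the state-operator correspondence of \cite{V} survives
arbitrary local interactions of the field strength, to all orders in perturbation
theory. The same proof gives a correspondence for the dressed defects of
non-linear $p$-form electrodynamics, as anticipated in \cite{APV}. With a long
neck in place of the ball, finitely many renormalised monomials suffice for each
eigenstate. The slice need not be a sphere, and one insertion point is enough.

The argument does not need the dressed charges to be conserved in the interacting
theory. The anomalous symmetries determine the field content and the flux sectors.
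Completeness comes from unique continuation, and triangularity makes it stable
under interactions. We close with three questions that the proof leaves open.

\paragraph{Beyond perturbation theory.} Our estimates are uniform neither in the
order nor in the level. At finite coupling, levels with different free energies
can cross, and the matrices $c_{\leq E}$ need not stay invertible. A
non-perturbative version would require an ultraviolet completion, together with a
unique continuation property for its states.

\paragraph{Strong backgrounds.} For $p\geq1$ we expanded around the Maxwell action.
Fluctuations about a strong field are in general birefringent. For them, the
unique continuation theorem used in section~\ref{sec:free} would have to be
replaced.

\paragraph{Non-abelian Goldstone bosons.} The interactions of a sigma model depend
on the fields themselves, and the zero modes move on the coset. The cutting
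argument of section~\ref{ssec:int-states} would have to be combined with the
quantum mechanics of these modes.

\appendix

\section{The propagator and the gluing rules}\label{app:gauss}

\paragraph{Regularity.} For a test form $j$, the definition of $\Pi$ gives
$\dd\Pi j=0$ and $\dd^\dagger\Pi j=\dd^\dagger j$. The kernel of $\Pi$ is real and
symmetric, so off the diagonal it is on-shell in both arguments. In particular, it
is annihilated there by the Laplacian of $M\times M$. It is also a distribution of
locally finite order. Interior elliptic estimates then show that it is smooth off
the diagonal, and that each derivative is locally bounded by an inverse power of
the distance to the diagonal. If $j$ is supported in the neck, $(\Pi-\Pi_\cyl)j$ is
on-shell on the whole neck. Hence $\cG-\cG_\cyl$ is smooth there.

\paragraph{Mode expansions.} On the cylinder, the range of $\Pi_\cyl$ is an
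orthogonal sum of two parts. One is spanned by the forms $\dd(\chi(\tau)Y_\nu)$.
The other consists of the forms $\dd\tau\wedge\beta(\tau)$ with $\beta(\tau)$
closed on $\Sigma$. The projector onto the second part is local in $\tau$. The
projector onto the first has kernel
\[
\sum_\nu\dd_x\dd_y\Big(\frac{\e^{-\omega_\nu|\tau_x-\tau_y|}}{2\omega_\nu}\,
Y_\nu(x)Y_\nu(y)\Big)~.
\]
This gives the first formula in \eqref{eq:Gmodes}.

A square-integrable on-shell form on a half-cylinder is a combination of the
$f_\nu^-$ alone. Applied to $\cG j$ beyond the support of $j$, this gives the
second formula in \eqref{eq:Gmodes} and defines the $u_\nu$. Applied to
$\cG-\cG_\cyl$ in both arguments, it gives the first two formulas in
\eqref{eq:neck}.

On any slice the $f_\nu^\pm$ are mutually orthogonal, with squared norms
$\omega_\nu\e^{\pm2\omega_\nu\tau}/g$. Projecting $\cG(\cdot,y)$ onto $f_\nu^-$ on
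the slice $\tau=t-\delta/2$ shows that $u_\nu$ is smooth and on-shell, and that
\begin{equation}\label{eq:ubound}
\|u_\nu\|_{C^m(\tau\leq t-\delta)}\leq C\,\e^{(t-\delta/2)\,\omega_\nu}~.
\end{equation}
Here $t>0$, $\delta>0$ is small, and the region includes the cap. Projecting
$\cG-\cG_\cyl$ in the same way gives $\sum\rho_{\mu\nu}^2<\infty$. Moving the
origin of $\tau$ by $t$ multiplies $\rho_{\mu\nu}$ by
$\e^{-t(\omega_\mu+\omega_\nu)}$, so this sum can be made less than one.

\paragraph{The classical field.} A Wilson operator of charge $e$ on a cycle
$\Gamma$ requires $\dd F_\cl=0$ and $g\,\dd^\dagger F_\cl=\ii e\,\delta_\Gamma$.
Since $\Gamma$ is homologous to a cycle of $\Sigma$, it bounds a chain that runs
down the neck. Apply the Hodge decomposition on $\Sigma$ to the current of this
chain. This yields a current $j$ with $\dd^\dagger j=\delta_\Gamma$, equal far down
the neck to $\dd\tau\wedge\eta$ with $\eta$ harmonic. Let $j_0=\dd(\zeta\tau\eta)$,
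where $\zeta$ vanishes on the cap and equals $1$ far down the neck. Then
\[
F_\cl=\frac{\ii e}{g}\big(j_0+\Pi(j-j_0)\big)
\]
solves the equations. The 't~Hooft case is its Hodge dual, with a real
coefficient. By \eqref{eq:Gmodes}, $F_\cl$ has the form stated in
\eqref{eq:neck}, and $v$ is square-summable by projection onto a slice. Elliptic
estimates bound the derivatives of $F_\cl$ by inverse powers of the distance to
$\cD$.

\paragraph{Bounds.} Let $\Phi$ be supported in $s+\delta<\tau<t-\delta$. Commuting
the exponentials past the oscillators writes \eqref{eq:Op} as a sum of operators
\[
\e^{-\delta H_0/2}\;a^\dagger_{\mu_1}\cdots a^\dagger_{\mu_i}\;
\e^{-(t-s-\delta)H_0}\;a_{\nu_1}\cdots a_{\nu_j}\;\e^{-\delta H_0/2}~,
\]
with $i+j$ at most the degree of $\Phi$. These are uniformly bounded, because
$H_0-\Delta_q$ is at least $\omega_1$ times the number operator. The kernels of
$\Phi$ have finite order. So each coefficient is at most a polynomial in the
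frequencies times $\exp(-\frac\delta2\sum\omega)$, where the sum runs over all
$i+j$ indices. By Weyl's law the series converges absolutely in norm. The same
argument, using \eqref{eq:ubound} and $\Omega\in\cF$, applies to \eqref{eq:Psi}.
The convergence is locally uniform in $s$, $t$ and the test functions, which gives
the continuity used in section~\ref{ssec:int-states}.

\paragraph{Gluing.} The first rule in \eqref{eq:glue} is Wick's theorem with the
contraction \eqref{eq:Gmodes}. It suffices to check the second on the generating
functionals $\Phi=\e^{\langle j,f\rangle}$ and $\Phi'=\e^{\langle j',F\rangle}$. Put
$x^\pm_\nu=\langle j',f^\pm_\nu\rangle$ and $y_\nu=\langle j,u_\nu\rangle$. Since
$\e^{x^-\cdot a}$ shifts $a^\dagger$ by $x^-$,
\begin{multline}
\e^{\langle j',F_q\rangle}\,\e^{x^+\cdot a^\dagger}\,\e^{x^-\cdot a}\,
\e^{y\cdot a^\dagger}\,\Omega\\
=\exp\Big(\langle j',F_q\rangle+x^-\!\cdot v+\tfrac12x^-\!\cdot\rho\,x^-
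+x^-\!\cdot y\Big)\;\e^{(y+x^++\rho x^-)\cdot a^\dagger}\,\Omega~.
\end{multline}
By \eqref{eq:Gmodes} and \eqref{eq:neck}, the first exponent is
\[
\langle j',F_\cl\rangle+\tfrac12\langle j',(\cG-\cG_\cyl)j'\rangle
+\langle j',\cG j\rangle~,
\]
and the coefficient of $a_\nu^\dagger$ is $\langle j+j',u_\nu\rangle$. The right
side is therefore $(\Phi'^M\circ\Phi)[\sum a_\nu^\dagger u_\nu]\,\Omega$, as
required.

\section{Existence of the renormalised products}\label{app:ren}

We follow \cite{EG,Keller,Dang}, and use the following extension theorem
\cite{Dang}. Let $X$ be a closed subset of a manifold, and let $t$ be a
distribution on its complement. Suppose that on each relatively compact open set
there are constants $C,k,m$ with
\begin{equation}\label{eq:moderate}
|t(\varphi)|\leq C\big(1+\operatorname{dist}(\operatorname{supp}\varphi,X)^{-k}\big)\,
\|\varphi\|_{C^m}~.
\end{equation}
Then $t$ extends across $X$.

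Regard $\cR(V_1\cdots V_n)$ as a polynomial in the field and its derivatives at
$x_1,\dots,x_n$, with distributions as coefficients. Without a defect, start from
$\cR(V)=V$, and suppose that all products of fewer than $n$ vertices are known. Let
$X$ be the set where all $n$ points coincide. Any configuration outside $X$ splits
into two separated groups, and (R2) prescribes the product near it. Two splittings
give the same answer, since both reduce to their common refinement.

A configuration of diameter $r$ has a splitting with separation at least $r/n$.
Choose a partition of unity subordinate to such splittings, with derivatives
bounded by powers of $1/r$. Each coefficient is then a sum of terms of one type: a
tensor product of two known distributions, multiplied by a smooth function whose
derivatives are bounded by powers of $1/r$. So \eqref{eq:moderate} holds and the
coefficient extends. Averaging over permutations restores symmetry. We apply this
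step in four situations.
\begin{enumerate}
\item \emph{The cylinder.} The coefficients depend only on time differences. Extend
them on the quotient by time translations, and average over $\vartheta$. This gives
$\cR_\cyl$.
\item \emph{The manifold $M$ without a defect.} On the neck, $\cR_\cyl(\cdots)^M$
obeys (R1) and (R2). At step $n$ it differs from an arbitrary extension on $M^n$ by
a term supported on $X$. Add this term, multiplied by a cutoff equal to $1$ on a
slightly shorter neck. The shortenings can be chosen to have a finite sum, so (R3)
holds after moving the origin of $\tau$.
\item \emph{The defect.} Take $X$ to be the set where all points coincide on $\cD$,
starting now from $n=1$. A configuration at distance $r$ from $X$ either has
diameter comparable to $r$, or stays at a distance comparable to $r$ from $\cD$. In
the first case use (R2). In the second use the previous scheme with $F=F_\cl+f$.
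The power bounds on $\cG$ and $F_\cl$ give \eqref{eq:moderate}.
\item \emph{Local operators.} Start from $\cR([\cO_n])=\cO_n$. Treat $x_0$ as an
additional, fixed point of the configuration, and take $X=\{(x_0,\dots,x_0)\}$.
\end{enumerate}
If a compact group of isometries preserves the data, averaging each extension over
it gives an invariant scheme, as used in section~\ref{sec:cigar}.

\end{document}
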